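# Double parton distributions of the pion in large-$N_c$ QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the valence double parton distribution (dPDF) of the pion at large transverse momentum $\vec q$ in QCD, at leading order in $1/N_c$. Its full dependence on the momentum fractions $x_{1,2}$ is given in closed form by the pion distribution amplitude. It follows that the longitudinal-transverse factorization found in chiral quark models cannot hold for all $\vec q$ at any renormalization scale. The evolution-invariant ratios of Mellin moments extend to $\vec q\neq\vec 0$ and tend to rational numbers, which we determine. The dPDF form factor $F$, whose tail is negative in the Nambu–Jona-Lasinio model, has a positive tail for every distribution amplitude and approaches $1/15$ of the electromagnetic form factor $F_\pi$. For all $\vec q$ we show that $2F_\pi^2-1\le F\le 1$. With measured radiative widths, the rms quark-antiquark distance then lies between $0.82(5)$ and $1.00(2)$ fm, up to $1/N_c$ corrections.

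---

Present knowledge of the double parton distributions (dPDFs) of the pion comes from models [1–4] and from a lattice study of the lowest Mellin moments [5]. Broniowski and Ruiz Arriola [1, 2] and Courtoy, Noguera and Scopetta [3] worked in the Nambu–Jona-Lasinio (NJL) model at leading order in $1/N_c$. For a massless pion at the quark-model scale they found

$$
D(x_1,x_2,\vec q)=\delta(1-x_1-x_2)\,F(\vec q). \tag{1}
$$

Their form factor turns negative at large $\vec q$, as does its Fourier transform at short distances. The model is designed for soft momenta, and Ref. [1] leaves the status of this sign as an open problem. Here we stay at the same order in $1/N_c$ and replace the model by QCD.

We take three standard tools as given: large-$N_c$ counting [6], the short-distance expansion of dPDFs in collinear operators [7, 8], and the Adler sum rule [9]. The limit $N_c\to\infty$ is always taken first. We set $m_u=m_d$, but do not need the chiral limit.

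The closest earlier work is by Lee, Pobylitsa, Polyakov and Goeke [10]. They observed that at large $N_c$ the four-quark twist-four distributions of the pion reduce to distribution amplitudes, and so computed its isospin-2 structure function. We use their observation. A structure function involves two local currents, whereas the dependence on $x_{1,2}$ requires two light-ray operators, whose Wilson lines also emit gluons.

With $a^\pm=(a^0\pm a^3)/\sqrt2$, the valence dPDF of the $\pi^+$ is [7]

$$
D(x_1,x_2,\vec q)=2p^+\!\int d\xi^-d^2b\;e^{i\vec q\cdot\vec b}\int\frac{dz_1^-}{2\pi}\frac{dz_2^-}{2\pi}\,e^{i(x_1z_1^-+x_2z_2^-)p^+}\langle p|\mathcal O_u(\xi,z_1)\,\mathcal O_{\bar d}(0,z_2)|p\rangle . \tag{2}
$$

Here $\xi^+=0$, $\vec\xi=\vec b$, and $z_{1,2}$ have only minus components. The quark operator is $\mathcal O_u(\xi,z)=\frac12\bar u(\xi-\frac z2)\gamma^+u(\xi+\frac z2)$, with a straight Wilson line, and $\mathcal O_{\bar d}$ is the charge conjugate of $\mathcal O_d$. We write $Q=|\vec q|$, $\bar x=1-x$, and

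$$
D[g,h]=\int dx_1dx_2\,g(x_1)h(x_2)\,D(x_1,x_2,\vec q). \tag{3}
$$

The Mellin moments are $M_{nm}(Q)=D[x^n,x^m]$ and the form factor is $F=M_{00}$. The twist-two distribution amplitude satisfies $\varphi(x)=\varphi(\bar x)$ and $\int_0^1\varphi\,dx=1$. The decay constant is normalized to $f_\pi\simeq92$ MeV.

Our main result is that at large $Q$, with all quantities renormalized at $\mu=Q$,

$$
\begin{aligned}
D(x_1,x_2,\vec q)=\frac{K}{Q^2}\lim_{\epsilon\to0}\Big\{&\delta(x_3)\,\varphi(x_1)\int_{|y-x_1|>\epsilon}\!dy\,V(x_1,y)\,\varphi(y)\\
&-\theta(x_3-\epsilon)\,\frac{\varphi(x_1)\varphi(x_2)}{x_3}\Big(\frac{x_1}{\bar x_2}+\frac{x_2}{\bar x_1}\Big)\Big\},
\end{aligned}\tag{4}
$$

up to higher orders in $\alpha_s(Q)$ and $1/Q$. Here $x_3=1-x_1-x_2$, the limit is taken as a distribution, and

$$
K=\frac{4\pi\alpha_sC_Ff_\pi^2}{N_c}\simeq2\pi\alpha_sf_\pi^2,\qquad
V(x,y)=\frac xy\Big(1+\frac1{y-x}\Big)\theta(y-x)+(x\to\bar x,\ y\to\bar y). \tag{5}
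$$

The function $V$ is the Efremov–Radyushkin–Brodsky–Lepage kernel [11].

To derive Eq. (4), we first identify the contributing operators. At leading order in $1/N_c$ there is a single quark loop, with $\mathcal O_u$ on one valence line and $\mathcal O_{\bar d}$ on the other. Since the flavors differ, a collinear operator with fewer than four quark fields can arise only by closing one line into an additional loop. The short-distance expansion therefore starts with four-quark operators of twist four.

A graph contributes at large $\vec q$ only if this momentum can flow from one line to the other. At lowest order this means the exchange of one gluon, with the color structure

$$
T^a_{ij}T^a_{kl}=\tfrac12\delta_{il}\delta_{kj}-\tfrac1{2N_c}\delta_{ij}\delta_{kl}.
$$

The first term gives a product of two color singlets, $\bar ud$ and $\bar du$. Its factorized matrix element is proportional to $f_\pi^2=O(N_c)$, and all other contributions are suppressed [6, 10]. Each pion may thus be replaced by the collinear state

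$$
\frac{f_\pi}{2\sqrt{N_c}}\int_0^1\frac{dy\,\varphi(y)}{\sqrt{y\bar y}}\;|u(yp)\,\bar d(\bar yp)\rangle , \tag{6}
$$

where the pair is a normalized color singlet with opposite helicities. Masses can be dropped in the hard amplitude.

Let $v$ be the light-like vector with $v\cdot a=a^+/p^+$. It suffices to take polynomial weights $g$ and $h$. Equation (3) is then a correlator of $J_g=\bar u\,(v\cdot\gamma)\,g(iv\cdot\nabla)\,u$, where $\nabla$ is the covariant derivative, and of its antiquark analog $\bar J_h$. The two operators commute at space-like separation, so they may be time ordered. The condition $\xi^+=0$ becomes an integral over $q^-$:

$$
D[g,h]=\frac{Q^2}{4}\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}\int d^4\xi\,e^{-iq\cdot\xi}\,\langle p|T\,J_g(\xi)\bar J_h(0)|p\rangle,\qquad q=\tfrac12\omega Q^2v+q_\perp . \tag{7}
$$

Let the quark enter with momentum $yp$ and leave with $xp$, and put $\Delta=y-x$. The gluon carries $k=q+\Delta\,p$, so that $k^2=-Q^2(1-\Delta\omega)$. It can be emitted after the operator, before it, or from the operator itself. Apart from a factor $-g_sT^a$, the quark line gives

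$$
L^\alpha=\bar u(xp)\Big[g(y)\frac{\gamma^\alpha\,\gamma\!\cdot\!(yp+q)\,\gamma\!\cdot\! v}{(yp+q)^2}+g(x)\frac{\gamma\!\cdot\! v\,\gamma\!\cdot\!(xp-q)\,\gamma^\alpha}{(xp-q)^2}-g'\,v^\alpha\,\gamma\!\cdot\! v\Big]u(yp). \tag{8}
$$

Primes denote the divided differences

$$
g'=\frac{g(y)-g(x)}{\Delta},\qquad h'=\frac{h(\bar x)-h(\bar y)}{\Delta}.
$$

Contracting Eq. (8) with $k_\alpha$ gives a factor $g(y)-g(x)-g'\Delta=0$, as gauge invariance requires.

For a quark of helicity $\sigma/2$, the Dirac trace yields

$$
\bar u(p)\,\gamma^\alpha\,\gamma\!\cdot\!(yp+q)\,\gamma\!\cdot\! v\,u(p)=2\,(2yp+e)^\alpha,\qquad e=q_\perp+i\sigma\tilde q_\perp ,
$$

where $\tilde q_\perp$ is $q_\perp$ rotated by $90^\circ$. Reversing the order of the three matrices gives the complex conjugate. Hence

$$
L=-2\sqrt{xy}\,\Big[\frac{g(y)\,(2yp+e)}{Q^2(1-y\omega)}+\frac{g(x)\,(2xp-e^*)}{Q^2(1+x\omega)}+g'\,v\Big]. \tag{9}
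$$

The antiquark line $\bar L$ has $q\to-q$ and $\sigma\to-\sigma$. It follows from Eq. (9) by the replacements $g\to h$, $x\to\bar x$, $y\to\bar y$, $\omega\to-\omega$ and $e\to-e^*$. The only nonzero scalar products are $p\cdot v=1$ and $e\cdot e^*=-2Q^2$. For either helicity, $L\cdot\bar L=8\sqrt{x\bar xy\bar y}\,A(\omega)/Q^2$, with

$$
\begin{aligned}
A(\omega)={}&\frac{g(y)h(\bar y)}{(1-y\omega)(1+\bar y\omega)}+\frac{g(x)h(\bar x)}{(1+x\omega)(1-\bar x\omega)}\\
&+h'\Big[\frac{y\,g(y)}{1-y\omega}+\frac{x\,g(x)}{1+x\omega}\Big]+g'\Big[\frac{\bar y\,h(\bar y)}{1+\bar y\omega}+\frac{\bar x\,h(\bar x)}{1-\bar x\omega}\Big].
\end{aligned}\tag{10}
$$

The color factor of the singlet pair is $-C_F$, so the amplitude in Feynman gauge is $ig_s^2C_F\,L\cdot\bar L/k^2$. Equations (6) and (7) now give

$$
D[g,h]=\frac{K}{2Q^2}\int_0^1\!dx\int_0^1\!dy\,\varphi(x)\varphi(y)\int\frac{d\omega}{2\pi i}\,\frac{A(\omega)}{1-\Delta\omega}, \tag{11}
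$$

where every denominator carries $-i0$.

The integrand is invariant under $x\leftrightarrow y$, $\omega\to-\omega$, so we take $x<y$ and double the result. Each term falls at least as $\omega^{-2}$, and the contour can be closed in the upper half-plane. The only poles there are $\omega=-1/x$ and $\omega=-1/\bar y$. Using $x+\Delta=y$ and $\bar y+\Delta=\bar x$ in their residues, we obtain

$$
D[g,h]=\frac K{Q^2}\int_{x<y}\!dx\,dy\,\varphi(x)\varphi(y)\Big\{\frac xy\,g(x)\big[h(\bar x)+h'\big]+\frac{\bar y}{\bar x}\,h(\bar y)\big[g(y)+g'\big]\Big\}. \tag{12}
$$

The expression in braces is bounded, so there are no end-point divergences. When $g'$ and $h'$ are written out, the terms with $g(x)h(\bar x)$ and $g(y)h(\bar y)$ form the first line of Eq. (4). The terms with $g(x)h(\bar y)$ form the second line. This completes the derivation.

Light-front wave functions provide a check. With $\Phi=f_\pi\varphi/(2\sqrt{N_c})$, the valence wave function has the tail $\psi(x,\vec q)=8\pi\alpha_sC_FQ^{-2}\int dy\,V(x,y)\Phi(y)$ [11]. Its overlap with the soft part is $2\Phi\psi$, which reproduces the first line of Eq. (4), including sign and normalization.

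The second line comes from the $q\bar qg$ component. For the two gluon helicities, emission from the quark has amplitudes proportional to $\varphi(\bar x_2)\,(1,\ x_1/\bar x_2)/\sqrt{x_3}$. Emission from the antiquark gives $-\varphi(x_1)\,(x_2/\bar x_1,\ 1)/\sqrt{x_3}$. Their interference has the form found above, and its soft divergence cancels that of $V$.

We turn to the evolution. For $\vec b\ne\vec0$ the two operators in Eq. (2) renormalize separately. Without additional quark loops there is no mixing with gluon operators, and no $1/b^2$ singularity requiring a further subtraction. Thus, to all orders in $\alpha_s$,

$$
M_{nm}(Q;\mu)=\frac{M_n(\mu)}{M_n(Q)}\,\frac{M_m(\mu)}{M_m(Q)}\,M_{nm}(Q;Q), \tag{13}
$$

where $M_n(\mu)=\langle x^n\rangle_\mu$ are the moments of the single valence distribution. Together with Eq. (12), this fixes the large-$Q$ dPDF at every scale.

As $Q\to\infty$, the distribution amplitude tends to $6x\bar x$, with corrections that vanish as a power of $\alpha_s(Q)$ [11]. Take $g=x^n$ and $h=x^m$ and substitute $\bar y=\bar xt$. The integral of the first term in Eq. (12) becomes

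$$
36\int_0^1dx\,x^{n+2}\bar x^{m+2}\int_0^1dt\,t\Big[\bar x+\frac{1-t^m}{1-t}\Big]=36\int_0^1dx\,x^{n+2}\bar x^{m+2}\Big[\frac{\bar x}2+H_{m+1}-1\Big],
$$

where $H_j$ are the harmonic numbers. The second term gives the same with $n\leftrightarrow m$. Therefore

$$
M_{nm}(Q;Q)\simeq\frac{18K}{Q^2}\,\frac{(n+2)!\,(m+2)!}{(n+m+5)!}\,(s_n+s_m-1),\qquad s_n=2H_{n+1}-1 . \tag{14}
$$

In particular $M_{10}(Q;Q)/M_{00}(Q)\to1$. The valence momentum fraction runs as $M_1(Q)\propto\alpha_s(Q)^{8C_F/3\beta_0}$, and with $\beta_0=11N_c/3$ the exponent is $4/11$. At any fixed $\mu$, Eq. (13) then gives

$$
\frac{M_{10}(Q;\mu)}{M_{00}(Q)}\simeq\frac{M_1(\mu)}{M_1(Q)}\propto\Big(\ln\frac{Q^2}{\Lambda^2}\Big)^{4/11}. \tag{15}
$$

For a product $D(x_1,x_2)F(\vec q)$ this ratio would not depend on $Q$. For a symmetric dPDF supported on $x_1+x_2=1$, factorized or not, it would equal $1/2$. Each of the two features of Eq. (1) therefore fails at large $Q$, whatever matching scale is chosen.

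The moment ratios $r_{nm}=M_{nm}(0)/(M_nM_m)$ proposed in [1, 2] have a natural extension,

$$
r_{nm}(Q)=\frac{M_{nm}(Q;\mu)\,M_{00}(Q)}{M_{n0}(Q;\mu)\,M_{0m}(Q;\mu)} . \tag{16}
$$

It is independent of $\mu$ by Eq. (13). At $Q=0$ it reduces to $r_{nm}$, because the Gaunt–Stirling number sum rule [12] gives $M_{n0}(0)=M_{0n}(0)=M_n$. Equation (1) predicts the constant value $(n+1)!(m+1)!/(n+m+1)!$. From Eq. (14) we find

$$
\lim_{Q\to\infty}r_{nm}(Q)=\frac{(n+5)!\,(m+5)!}{5!\,(n+m+5)!}\;\frac{s_n+s_m-1}{s_ns_m}. \tag{17}
$$

For $(n,m)=(1,1),(2,1),(2,2)$ the limits are $9/14$, $33/64$ and $91/256$. The NJL values are $2/3$, $1/2$ and $3/10$. The lowest ratios thus come out close to the model, even though its factorization breaks down.

Next we consider the sign of the form factor. Setting $g=h=1$ in Eq. (12) and using $\varphi(x)=\varphi(\bar x)$ gives

$$
F(Q)\simeq\frac K{Q^2}\,I,\qquad I=\int_0^1\!dx\int_0^1\!dy\,\varphi(x)\varphi(y)\,\frac{\min(x,y)}{\max(x,y)} . \tag{18}
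$$

In this special case the operators are local currents, and Eq. (18) corresponds to a Gottfried-type integral of the structure function studied in [10].

We claim that $I>1/4$ for every distribution amplitude, even one with nodes. Define $\chi(t)=\int_t^1dx\,\varphi(x)/x$. Since

$$
\frac{\min(x,y)}{\max(x,y)}=\frac1{xy}\int_0^12t\,dt\;\theta(x-t)\,\theta(y-t),
$$

we have $I=2\int_0^1t\chi^2dt$. Moreover $\int_0^1t\chi\,dt=\frac12\int_0^1x\varphi\,dx=\frac14$. Completing the square,

$$
I=\frac14+2\int_0^1dt\;t\,\Big(\chi(t)-\frac12\Big)^2>\frac14 . \tag{19}
$$

The inequality is strict because $\chi(1)=0$. The coefficient depends little on the shape of $\varphi$: it is $1/2$ for $\varphi=1$ and $3/5$ for $\varphi=6x\bar x$.

The electromagnetic form factor behaves asymptotically as $F_\pi\simeq9K/Q^2$ [11]. We conclude that

$$
F(Q)\simeq\frac{6\pi}{5}\,\frac{\alpha_s(Q)f_\pi^2}{Q^2}>0,\qquad\lim_{Q\to\infty}\frac{F(Q)}{F_\pi(Q)}=\frac1{15}. \tag{20}
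$$

In the Spectral Quark Model of [1, 2] the same limit is $-1$, and both regularizations in [3] give a negative $1/Q^2$ tail.

The distribution in the transverse distance is $f(b)=\frac1{4\pi}\int dQ^2J_0(Qb)F(Q)$. Since $Q^2F$ is bounded, replacing $J_0(Qb)$ by $\theta(1-Qb)$ changes it by a bounded amount. The corrections to Eq. (20) carry extra powers of $\alpha_s$ or $1/Q$ and give convergent integrals. With $\alpha_s=4\pi/[\beta_0\ln(Q^2/\Lambda^2)]$ we get

$$
f(b)=\frac{18\pi}{55}\,\frac{f_\pi^2}{N_c}\,\ln\ln\frac1{b^2\Lambda^2}+O(1),\qquad b\to0 . \tag{21}
$$

In large-$N_c$ QCD, $f(b)$ is therefore positive at short distances and rises very slowly.

The form factor can also be constrained at every $Q$, without perturbation theory. We show that

$$
2F_\pi(Q)^2-1\le F(Q)\le1 . \tag{22}
$$

The argument is a light-front closure sum rule, in the tradition of [13]. The idea of extracting quark correlations from photoabsorption sum rules has been pursued in the constituent quark model by Gerasimov [14].

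Insert a complete set of states between the two currents in $M_{00}$. At large $N_c$ only single $u\bar d$ mesons $X$ contribute, with plus momentum $p^+$ and transverse momentum $\vec q$. With helicity included in the label $X$,

$$
F=\sum_Xa_X^*\,\bar a_X,\qquad a_X=\frac{\langle X|\bar u\gamma^+u|\pi^+\rangle}{2p^+},\qquad\bar a_X=-\frac{\langle X|\bar d\gamma^+d|\pi^+\rangle}{2p^+}.
$$

The $G$-parity transformation maps $\bar u\gamma^+u$ to $-\bar d\gamma^+d$, so $\bar a_X=-G_Xa_X$. For the pion itself, $a_\pi=F_\pi$.

In the same kinematics, the Adler sum rule [9] states that for every $Q$

$$
\sum_Y|\langle Y|\bar d\gamma^+u|\pi^+\rangle|^2-\sum_Y|\langle Y|\bar u\gamma^+d|\pi^+\rangle|^2=2\,(2p^+)^2 .
$$

The second sum runs over doubly charged states and vanishes at leading order in $1/N_c$. Quark annihilation is also suppressed. The states in the first sum are then the $d\bar d$ and $u\bar u$ copies of each $X$, with amplitudes of modulus $|a_X|$ and $|\bar a_X|$. Hence $\sum_X|a_X|^2=1$, and

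$$
F=1-2\sum_{G_X=+}|a_X|^2=2F_\pi^2-1+2\sum_{G_X=-,\ X\ne\pi}|a_X|^2 . \tag{23}
$$

This proves Eq. (22). In particular, $F$ cannot vanish while $F_\pi>1/\sqrt2$.

Near $Q=0$ the terms of Eq. (23) are measured in radiative decays. The electromagnetic amplitude is $\frac23a_X+\frac13\bar a_X=e_Xa_X$, with $e_X=1$ for $G_X=-$ and $e_X=\frac13$ for $G_X=+$. Let $j^\mu$ be the matrix element of the electromagnetic current and $k_X$ the photon energy in $X\to\pi\gamma$. Current conservation gives $j^+/2p^+\simeq\vec q\cdot\vec j/(2m_Xk_X)$ at small $Q$. For spin $J_X$ the width is $\Gamma=\alpha k_X\sum_{\rm hel}|j^1|^2/[(2J_X+1)m_X^2]$. Thus

$$
\sum_{\rm hel}|a_X|^2\simeq d_X^2\,Q^2,\qquad d_X^2=\frac{(2J_X+1)\,\Gamma(X^+\to\pi^+\gamma)}{4\alpha\,e_X^2\,k_X^3}. \tag{24}
$$

Now expand $F\simeq1-Q^2\langle b^2\rangle/4$ and $F_\pi\simeq1-Q^2\langle r^2\rangle/6$. All terms in the sums of Eq. (23) are nonnegative, so any finite set of excited mesons yields

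$$
8\sum_{G_X=+}d_X^2\;\le\;\langle b^2\rangle\;\le\;\frac83\langle r^2\rangle-8\sum_{G_X=-}d_X^2 . \tag{25}
$$

We use $\langle r^2\rangle^{1/2}=0.659(4)$ fm and the following widths [15].

| $X$ | $G_X$ | $\Gamma(X^+\to\pi^+\gamma)$ [keV] | $k_X$ [GeV] | $d_X^2$ [GeV$^{-2}$] |
|---|---|---|---|---|
| $\rho(770)$ | $+$ | 68(7) | 0.375 | 1.19(12) |
| $b_1(1235)$ | $+$ | 230(60) | 0.607 | 0.95(25) |
| $a_1(1260)$ | $-$ | 640(246) | 0.607 | 0.29(11) |
| $a_2(1320)$ | $-$ | 311(25) | 0.652 | 0.19(2) |

The result is

$$
0.82(5)\ {\rm fm}\;\le\;\langle b^2\rangle^{1/2}\;\le\;1.00(2)\ {\rm fm}. \tag{26}
$$

The errors are experimental and do not include $1/N_c$ corrections. The Spectral Quark Model value of $0.88$ fm [2] lies in this interval, which supports the model in the soft region for which it was built. No transverse profile has been assumed. By contrast, upper bounds on the interparton distance in the proton, drawn from the effective cross section, do require such an assumption [16].

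We close with the limits of these results and their use on the lattice. We have not determined $F$ at intermediate $Q$. It could be negative on a finite interval, but would then have to change sign again.

At $N_c=3$ the full $u\bar d$ distribution also contains a perturbative splitting term, which is suppressed in $1/N_c$ but grows as $1/b^2$ [7, 8]. Our formulas should therefore be compared with the Wick contraction $C_1$ of [5], where the operators sit on different valence lines and this term is absent. The remaining $1/N_c$ corrections to $C_1$ have not been calculated here. Lattice moments of dPDFs rely on an extrapolation in $p\cdot\xi$. Equations (22) and (25) can test it, with $F_\pi$ taken from the same ensemble.

In summary, at leading order in $1/N_c$:

- The valence dPDF of the pion at large $\vec q$ is fixed by $\alpha_s$, $f_\pi$ and the distribution amplitude through Eq. (4).
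- There is no scale at which it factorizes into longitudinal and transverse parts, or is supported on $x_1+x_2=1$, for all $\vec q$.
- The evolution invariants $r_{nm}$ extend to nonzero $\vec q$ and tend to the rational numbers of Eq. (17).
- The form factor has a positive tail for every distribution amplitude, with $F/F_\pi\to1/15$, and $f(b)$ grows as $\ln\ln(1/b)$. The negative tail and negative core of the NJL model are absent in large-$N_c$ QCD.
- At all momenta $2F_\pi^2-1\le F\le1$, and radiative widths confine the rms quark-antiquark distance to about $0.8$–$1.0$ fm.

**References**

[1] W. Broniowski and E. Ruiz Arriola, *Double parton distributions of the pion in the NJL model*, arXiv:2001.00883.

[2] W. Broniowski and E. Ruiz Arriola, *Double parton distribution of valence quarks in the pion in chiral quark models*, arXiv:1910.03707.

[3] A. Courtoy, S. Noguera and S. Scopetta, *Double parton distributions in the pion in the Nambu and Jona-Lasinio model*, arXiv:1909.09530.

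[4] M. Rinaldi, S. Scopetta, M. Traini and V. Vento, *A model calculation of double parton distribution functions of the pion*, arXiv:1806.10112.

[5] G. S. Bali et al., *Double parton distributions in the pion from lattice QCD*, arXiv:2006.14826.

[6] G. 't Hooft, Nucl. Phys. B 72 (1974) 461; E. Witten, Nucl. Phys. B 160 (1979) 57.

[7] M. Diehl, D. Ostermeier and A. Schäfer, JHEP 03 (2012) 089, arXiv:1111.0910.

[8] M. Diehl, J. R. Gaunt and K. Schönwald, JHEP 06 (2017) 083, arXiv:1702.06486.

[9] S. L. Adler, Phys. Rev. 143 (1966) 1144.

[10] N.-Y. Lee, P. V. Pobylitsa, M. V. Polyakov and K. Goeke, *Meson twist-4 parton distributions in terms of twist-2 distribution amplitudes at large $N_c$*, arXiv:hep-ph/0011166.

[11] G. P. Lepage and S. J. Brodsky, Phys. Rev. D 22 (1980) 2157; A. V. Efremov and A. V. Radyushkin, Phys. Lett. B 94 (1980) 245.

[12] J. R. Gaunt and W. J. Stirling, JHEP 03 (2010) 005, arXiv:0910.4347; M. Diehl, P. Plößl and A. Schäfer, arXiv:1811.00289.

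[13] N. Cabibbo and L. A. Radicati, Phys. Lett. 19 (1966) 697; K. Gottfried, Phys. Rev. Lett. 18 (1967) 1174.

[14] S. B. Gerasimov, EPJ Web Conf. 138 (2017) 01018.

[15] S. Navas et al. (Particle Data Group), Phys. Rev. D 110 (2024) 030001.

[16] M. Rinaldi and F. A. Ceccopieri, arXiv:1801.04760; A. Fowlie, A. Moraes and H. Yang, arXiv:2609.11196.
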